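\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\oo{\mathcal O}
\newcommand\ok{\mathcal O_k}
\newcommand\MM{\mathbb{M}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\KK{\mathbb K}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\End{\mathrm{End}}
\newcommand\emb{\mathrm{emb}}

\begin{document}

\title{On optimal embeddings in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which maximal orders of a central simple algebra of degree $n$ over a number field admit an optimal embedding of a given order in a maximal subfield, assumed maximal at the primes ramifying the algebra. The answer is a subset of a finite abelian group. For all but finitely many $n$ we determine exactly which subsets occur: they are the products of non-empty symmetric subsets of cyclic subgroups. For every $n\geq3$ we decide when optimal representation fields always exist. The possible answers were previously known in degrees $2$ and $3$. The same construction shows that local embedding numbers can count the points of an arbitrary affine scheme over the residue field, when the latter has odd order.
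\end{abstract}

\maketitle

\section{Introduction}

Let $\alge$ be a central simple algebra of degree $n\geq3$ over a number field $K$, let $L\subseteq\alge$ be a subfield of degree $n$ over $K$, and let $\Ha$ be an $\oo_K$-order spanning $L$. An embedding $\phi:L\to\alge$ is an optimal embedding of $\Ha$ into a maximal order $\Da$ when $\phi^{-1}(\Da)=\Ha$. The optimal selectivity problem asks for the set of conjugacy classes of maximal orders that admit such an embedding.

If the word optimal is dropped, the problem is solved. After the work of Chevalley \cite{Chevalley}, Chinburg and Friedman \cite{CF}, and Linowitz and Shemanske \cite{LS}, Arenas-Carmona proved that the classes containing a copy of a commutative order always form a coset of a subgroup, described by an explicit representation field \cite{commutative}. See also \cite{XX}, and see \cite{counter} for the failure of this for non-commutative orders. Optimal embeddings into quaternion orders behave in the same way. They were treated by Maclachlan \cite{Macla} for Eichler orders of square free level, by Arenas, Arenas-Carmona and Contreras \cite{AAC} and Voight \cite[Ch.~31]{Voight} for all Eichler orders, and by Peng, Xue and Yu for other genera \cite{PX,XY}. Much less is known in higher degree. Prime degrees are considered in \cite{prime}, and Yang \cite{Yang} has recently treated $n=3$, where the proportion $2/3$ appears, so the answer need not be a coset. Here we find what replaces the cosets in general.

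Call $\Ha$ \emph{admissible} if it is maximal at the finite primes ramifying $\alge$. When $\alge$ has no partial ramification, for instance when it is a matrix algebra or $n$ is a prime, no other order embeds optimally into a maximal order. Let $F\subseteq L$ be the representation field of $\oo_L$, and put $G=\Gal(F/K)$. If $\alge=\MM_n(K)$, then $F$ is the intersection of $L$ with the Hilbert class field of $K$. Each conjugacy class of maximal orders has an invariant $\sigma(\Da)\in G$, which is trivial precisely when $\oo_L$ embeds into $\Da$, and every element of $G$ comes from the same number of classes (\S2). A subset $S\subseteq G$ is \emph{symmetric} if $S=S^{-1}$.

\begin{theorem}\label{t1}
Let $\alge$, $L$ and $G$ be as above.
\begin{enumerate}
\item For every admissible order $\Ha$ there is a set $\Phi(\Ha)\subseteq G$ such that $\Ha$ embeds optimally into a maximal order $\Da$ if and only if $\sigma(\Da)\in\Phi(\Ha)$. This set is a product $S_1\cdots S_t$, where each $S_i$ is a non-empty symmetric subset of a cyclic subgroup of $G$.
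\item If $n\geq10^7$, every such product equals $\Phi(\Ha)$ for some admissible order $\Ha$ in $L$.
\end{enumerate}
In particular, if $G$ is cyclic and $n\geq10^7$, the sets $\Phi(\Ha)$ are exactly the non-empty symmetric subsets of $G$.
\end{theorem}

The bound on $n$ does not depend on $K$, $\alge$, $L$ or $G$. For example, if $L/K$ is an everywhere unramified cyclic extension of degree $n\geq10^7$ and $\alge=\MM_n(K)$, the orders of $L$ give $2^{[n/2]+1}-1$ different answers to the optimal selectivity problem, against at most one for each divisor of $n$ in the ordinary problem. We have not optimized the bound, and we do not know whether (2) holds for all $n\geq3$. The next result has no such restriction. The optimal representation field introduced in \cite[\S2]{AAC} is defined exactly when $\Phi(\Ha)$ is a coset of a subgroup.

\begin{theorem}\label{t2}
Let $n\geq3$ be arbitrary.
\begin{enumerate}
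\item The optimal representation field is defined for all admissible orders in $L$ if and only if $G$ has exponent at most $2$.
\item If $G$ is cyclic and $1\leq r\leq|G|$, some admissible order embeds optimally into exactly $r/|G|$ of all conjugacy classes of maximal orders.
\end{enumerate}
\end{theorem}

We turn to local embedding numbers. Let $k$ be a non-archimedean local field with ring of integers $\ok$, uniformizer $\pi$ and residue field $\KK$. For an order $R$ spanning an \'etale $k$-algebra of degree $n$, let $\emb(R)$ be the number of optimal embeddings of $R$ into $\MM_n(\ok)$ up to conjugation by $\mathrm{GL}_n(\ok)$. This is the number $e_1$ of \cite{AAC} for a maximal order. It also counts the weak equivalence classes, in the sense of \cite{DTZ}, of ideals with multiplicator ring $R$. It is $1$ for Gorenstein orders, and it is $2$ for local orders of Cohen-Macaulay type $2$ by a theorem of Marseglia \cite{Mar}. These two cases cover $n\leq3$. In general it is as complicated as the number of solutions of a system of equations.

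\begin{theorem}\label{t3}
Let $X$ be an affine scheme of finite type over $\ZZ$. For every large enough $n$ there are polynomials $g_1,\dots,g_N\in\ZZ[T_1,T_2]$ with the following property. If $k$ has odd residue characteristic and $\theta$ is an integral generator of an \'etale $k$-algebra of degree $n$, then $R=\sum_i\ok\, g_i(\pi,\theta)$ is an order spanning $k[\theta]$, and
$$\emb(R)=2+2\,|X(\KK)|.$$
\end{theorem}

Taking an affine elliptic curve for $X$, we get a single family of suborders of $\ZZ_p^n$ whose embedding numbers involve the traces of Frobenius of the curve. Thus polynomial formulas, such as those in \cite{AAC}, have no general analogue in higher degree, even for maximal orders. There is a similar obstacle to any simple rule for computing $\Phi(\Ha)$ from $\Ha$.

\begin{cor}\label{c1}
Let $K=\QQ(\sqrt{-5})$. It is NP-hard to decide, given a field extension $L/K$ of degree $n$ and a $\ZZ$-basis of an $\oo_K$-order $\Ha$ spanning $L$, whether $\Ha$ embeds optimally into every maximal order of $\MM_n(K)$.
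\end{cor}

The passage to a local problem (\S2) is standard. In \S3 we translate the optimal embeddings of certain orders into factorizations $W=VV'$ of a submodule of a finite ring, using trace duality and the classical trivial extension of a ring by its dual. In \S4 we show that the rings we need can be reached from every \'etale algebra of large enough degree. The main step is \S5, where we construct a submodule whose factorizations correspond to the solutions of a given quadratic system. The cross ratio, which governs the embedding numbers in \cite{AAC}, appears there in an infinitesimal form. Simulating equations by elementary configurations is an idea familiar from the universality theorems of Mn\"ev and Vakil \cite{Vakil}. Finally, in \S6 a subset of $\ZZ/n\ZZ$ is described with $O(\sqrt n)$ equations, by arranging it in a square table as is usual in Boolean complexity. This is what makes the bound in Theorem \ref{t1} absolute.

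\section{Optimal selectivity sets}

Let $k$ be a local field as above, with normalized valuation $v$, and let $E$ be an \'etale $k$-algebra of degree $n$, with maximal order $\oo_E$. Lattices and orders in $E$ have full rank. In the local parts of this work, submodule means $\ok$-submodule, and $\ell$ is the length over $\ok$. For submodules $Y,Y'$ of a commutative ring, $YY'$ is the span of all products, and $(Y:Y)$ is the ring of elements $x$ with $xY\subseteq Y$.

A lattice $I\subseteq E$ has the form $a\oo_E$ with $a\in\End_k(E)^*$, and we put $\iota(I)=v(\det a)$. Hence $\iota(I')=\iota(I)+\ell(I/I')$ if $I'\subseteq I$. We say that $I$ is \emph{proper} for an order $R$ if $(I:I)=R$, and we define
$$S(R)=\{\iota(I)\mid I\textnormal{ is proper for }R\}\subseteq\ZZ.$$
Let $f=f(E)$ be the positive generator of $v\big(N_{E/k}(E^*)\big)$, a divisor of $n$. The group $E^*$ acts on proper lattices, so $S(R)+f=S(R)$. Moreover $\iota(R)\in S(R)$ and $S(\oo_E)=f\ZZ$. A faithful $E$-module of dimension $n$ is isomorphic to $E$, whence $\emb(R)$ is the number of $E^*$-orbits of lattices that are proper for $R$.

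We need two global facts. Fix a maximal order $\Da_0\supseteq\oo_L$ of $\alge$, and let $N$ be the reduced norm. Every maximal order has the form $\Da=a\Da_0a^{-1}$ for an idele $a$ of $\alge$.
\begin{enumerate}
\item There is an abelian extension $\Sigma/K$, unramified at all finite primes, such that the Artin symbol $\rho(\Da)=[N(a),\Sigma/K]$ defines a bijection between the conjugacy classes of maximal orders and $\Gal(\Sigma/K)$. This is the spinor class field \cite{spinor}, \cite[\S2]{commutative}.
\item There is a subextension $F$ of $\Sigma/K$ such that $\oo_L$ embeds into $\Da$ if and only if $\rho(\Da)$ is trivial on $F$ \cite[Theorem 1]{commutative}.
\end{enumerate}
We let $\sigma(\Da)\in G=\Gal(F/K)$ be the restriction of $\rho(\Da)$, and we write $\sigma_\wp\in G$ for the Frobenius element at $\wp$. The ideles of $L$ centralize $\oo_L$, so their norms have trivial Artin symbol on $F$. Therefore $F\subseteq L$, the order of $G$ divides $n$, and the order of $\sigma_\wp$ divides $f(L_\wp)$.

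\begin{proposition}\label{global}
An admissible order $\Ha$ embeds optimally into $\Da$ if and only if $\sigma(\Da)$ belongs to
$$\Phi(\Ha)=\prod_\wp\big\{\sigma_\wp^i\ \big|\ i\in S(\Ha_\wp)\big\},$$
where $\wp$ runs over the primes at which $\Ha$ is not maximal.
\end{proposition}

\begin{proof}
Put $H(\Ha)=\{N(a)\mid a\Da_0a^{-1}\cap L=\Ha\}$. By the Skolem-Noether Theorem, $\Ha$ embeds optimally into $\Da$ if and only if some conjugate of $\Da$ meets $L$ in $\Ha$. By (1), this means that $\rho(\Da)$ is the Artin symbol of an element of $H(\Ha)$. The condition on $a$ is local, and it is the same for $\Ha$ and $\oo_L$ at the primes where $\Ha$ is maximal.

At any other prime $\wp$ the algebra splits. Since all $\oo_{L_\wp}$-ideals are principal, we can identify $\alge_\wp$ with $\End(L_\wp)$ in such a way that $L_\wp$ acts by multiplication and $\Da_{0,\wp}=\End(\oo_{L_\wp})$. The condition now says that $a_\wp\oo_{L_\wp}$ is proper for $\Ha_\wp$. It is preserved if $a_\wp$ is multiplied on the right by a unit of $\Da_{0,\wp}$, so the possible determinants are all elements with valuation in $S(\Ha_\wp)$. As $S(\Ha_\wp)+S(\oo_{L_\wp})=S(\Ha_\wp)$, we get
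$$H(\Ha)=H(\oo_L)\prod_\wp\{\pi_\wp^i\mid i\in S(\Ha_\wp)\},$$
where $\pi_\wp$ is a uniformizer at $\wp$. Every embedding of $\oo_L$ is optimal, so the image of $H(\oo_L)$ under the Artin map is $\Gal(\Sigma/F)$ by (2).
\end{proof}

By Chebotarev's Theorem, any elements $\sigma_1,\dots,\sigma_t\in G$ are the Frobenius elements of distinct odd primes $\wp_1,\dots,\wp_t$ splitting $\alge$. Any orders $R_i\subseteq L_{\wp_i}$ are the completions of an admissible order that is maximal elsewhere. This is how all admissible orders in Theorems \ref{t1} and \ref{t2} are obtained.

\begin{remark}
Smaller subfields give nothing new. For an admissible order spanning a subfield of degree $n/m$, with $m\geq2$, the same proof leads to $R$-lattices in $E^m$, where $R$ is a completion of the order and $E=kR$. Their indices are multiples of the greatest common divisor of the residue degrees of $R$. Every such multiple is attained by a lattice $R^{m-1}\oplus I$, with $I$ a fractional $R$-ideal, and this lattice is proper. Such an order therefore embeds optimally into every maximal order into which it embeds.
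\end{remark}

\section{Local computations and duality}

Let $\lambda:E\to k$ be a linear form for which the pairing $\lambda(xy)$ is non-degenerate. For a lattice $I$, put $I^\perp=\{x\in E\mid\lambda(xI)\subseteq\ok\}$. We have $xI\subseteq I$ if and only if $\lambda(xII^\perp)\subseteq\ok$, whence
\begin{equation}\label{dual}
I\textnormal{ is proper for }R\quad\Longleftrightarrow\quad II^\perp=R^\perp.
\end{equation}
Orders in $E$ are semilocal, so their invertible ideals are principal.

\begin{lemma}\label{sym}
For every order $R$ we have $S(R)=-S(R)$. If $R=\ok[\theta]$, then $S(R)=\iota(R)+f\ZZ$, and therefore $2\iota(R)\in f\ZZ$.
\end{lemma}

\begin{proof}
If $I$ is proper, so is $I^\perp$ by (\ref{dual}). Furthermore $\iota(I)+\iota(I^\perp)=\iota(\oo_E^\perp)$, which lies in $S(\oo_E)=f\ZZ$. If $R=\ok[\theta]$, then $R^\perp$ is principal, and (\ref{dual}) shows that every proper lattice is invertible.
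\end{proof}

\begin{lemma}\label{reduce}
Let $R\subseteq C$ be orders with $C^\perp\subseteq R$ and $\lambda(R)\subseteq\ok$. Put $\bar C=C/C^\perp$ and $\bar R=R/C^\perp$. Taking preimages defines a bijection from the $\bar C^*$-orbits of submodules $Y\subseteq\bar C$ satisfying $Y\bar C=\bar C$ and $(Y:Y)=\bar R$, onto the $E^*$-orbits of lattices that are proper for $R$.
\end{lemma}

\begin{proof}
The hypotheses give $1\in R^\perp\subseteq C$, so $R^\perp C=C$. If $I$ is proper, then $(IC)(I^\perp C)=C$ by (\ref{dual}). Hence $IC$ is principal, and we may scale $I$ so that $IC=C$. The scaling factor is unique up to $C^*$, and $I\supseteq C^\perp I=C^\perp CI=C^\perp$. Conversely, if $C^\perp\subseteq I\subseteq C$ and $IC=C$, then $(I:I)\subseteq C$, so $(I:I)$ is the preimage of $(Y:Y)$ for $Y=I/C^\perp$. Finally, $C^*\to\bar C^*$ is surjective because $C$ is semilocal.
\end{proof}

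Let $B$ be a finite commutative local $\ok$-algebra. Its dual $\widehat B=\mathrm{Hom}_{\ok}(B,k/\ok)$ is a $B$-module. We write $V^\circ\subseteq\widehat B$ for the annihilator of a submodule $V\subseteq B$. Every submodule of $\widehat B$ has this form for a unique $V$, and $\ell(V^\circ)=\ell(B)-\ell(V)$. Let $B\ltimes\widehat B$ be the ring $B\oplus\widehat B$ in which $\widehat B$ is an ideal of square zero. A \emph{realization} of $B$ in $E$ consists of a form $\lambda$, an order $C$ with $C^\perp\subseteq C$, and an isomorphism of $\ok$-algebras $C/C^\perp\cong B\ltimes\widehat B$ under which $\lambda$, taken modulo $\ok$, becomes $(b,\beta)\mapsto\beta(1)$.

A \emph{factorization} of a submodule $W\subseteq B$ is an ordered pair $(V,V')$ of submodules with $VV'=W$. It is \emph{equivalent} to the factorizations $(uV,u^{-1}V')$, for $u\in B^*$. Its \emph{defect} is $\ell(V')-\ell(V)$. We let $\Delta(W)$ be the set of all defects.

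\begin{proposition}\label{fact}
Let $C$ be a realization of $B$. Let $W\subseteq B$ be a submodule with $1\in W$ and $(W:W)=\ok1$, and let $R_W\subseteq C$ be the preimage of the subring $\ok1\oplus W^\circ$. Then
$$S(R_W)=\iota(C)+\ell(B)+\Delta(W)+f\ZZ.$$
If the product map $V\otimes_{\ok}V'\to W$ is bijective for every factorization, then $\emb(R_W)$ is the number of equivalence classes of factorizations.
\end{proposition}

\begin{proof}
Since $1\in W$, we have $\lambda(R_W)\subseteq\ok$, and Lemma \ref{reduce} applies. For a submodule $Y\subseteq B\ltimes\widehat B$, let $V$ be its projection to $B$, and define $V'$ by $Y\cap\widehat B=V'^\circ$. Every pair $(V,V')$ arises, for instance from $Y=V\oplus V'^\circ$. An element $\beta\in\widehat B$ satisfies $\beta Y\subseteq Y$ if and only if $\beta V\subseteq V'^\circ$, whence
$$(Y:Y)\cap\widehat B=(VV')^\circ.$$
Thus $(Y:Y)=\ok1\oplus W^\circ$ implies $VV'=W$. Conversely, assume $VV'=W$. Then $V$ contains a unit, and so does $Y$. If $(b,\beta)\in(Y:Y)$, then $bV\subseteq V$, so $bW\subseteq W$ and $b$ is a scalar. It follows that $(Y:Y)=\ok1\oplus W^\circ$. The submodules in Lemma \ref{reduce} are therefore those lying over a factorization. The colength of $Y$ is $\ell(B)+\ell(V')-\ell(V)$, which proves the first statement.

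A unit $(u,\beta)$ takes $(V,V')$ to $(uV,u^{-1}V')$. The submodules lying over a fixed pair correspond to the linear maps $V\to\widehat B/V'^\circ$, that is, to the linear maps $V\otimes V'\to k/\ok$. The unit $(1,\beta)$ acts on these by adding $x\otimes x'\mapsto\beta(xx')$. If $V\otimes V'$ injects into $B$, every linear map has this form, so there is one orbit over each equivalence class.
\end{proof}

\section{Realizations of finite rings}

Write $E=k[\theta]$ with $\theta$ integral, which is possible since $k$ is infinite. Put $c=\iota(\ok[\theta])$, $m=[n/2]$ and $\Lambda_d=\ok/\pi^d\ok$, and fix an integer $e\geq1$. Let $w:\{0,\dots,m-1\}\to\ZZ_{\geq0}$ be a function with $w(0)=0$ and $w(i+j)\leq w(i)+w(j)$ for $i+j<m$. We let $A_w$ be the $\Lambda_{2e}$-algebra with basis $u_0=1,u_1,\dots,u_{m-1}$, where $u_iu_j=u_{i+j}$ if $i+j<m$ and $w(i+j)=w(i)+w(j)$, while $u_iu_j=0$ otherwise.

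\begin{proposition}\label{real}
Let $B=A_1/\mathfrak a$ be a non-zero quotient of a subalgebra $A_1\subseteq A_w$. Then $B$ has a realization $C$ in $E$ satisfying $\iota(C)+\ell(B)\equiv c\pmod n$.
\end{proposition}

\begin{proof}
Call an index $i\in\{0,\dots,n-1\}$ low if $i<m$, and high if $n-1-i$ is low. When $n$ is odd there is also a middle index $m$. Extend $w$ to all indices by the rule $w(i)+w(n-1-i)=-2$, so that it equals $-1$ at the middle index. The inequality $w(i+j)\leq w(i)+w(j)$ still holds whenever $i+j<n$. Apart from trivial cases, there are the following.
\begin{itemize}
\item If $i$ and $j$ are low but $i+j$ is not, it is strict, as $w(i+j)<0$.
\item If $i>0$ is low and $j$ is the middle index, it is strict, as $w(i+j)\leq-2$.
\item If both are the middle index, it is an equality.
\item If $i$ is low and $j$ is high, it is equivalent to the given inequality $w(n-1-j)\leq w(i)+w(n-1-i-j)$.
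\end{itemize}
Put $\varpi=\pi^{2e}$, $M=1+3\max|w|$, and
$$u_i=\varpi^{w(i)+Mi}\theta^i,\qquad C_0=\bigoplus_{i=0}^{n-1}\ok u_i.$$
If $i+j<n$, then $u_iu_j=\varpi^{w(i)+w(j)-w(i+j)}u_{i+j}$. If $i+j\geq n$, then $\theta^{i+j}$ is an integral combination of the powers $\theta^l$ with $l<n$, and the coefficient of $u_l$ in $u_iu_j$ is divisible by $\varpi^{w(i)+w(j)-w(l)+M}$, so $u_iu_j\in\varpi C_0$. Hence $C_0$ is an order. Since $\sum_iw(i)=-n$, we have
$$\iota(C_0)=c-2en+eMn(n-1)\equiv c\pmod n.$$

Write $C_0/\varpi C_0=A\oplus A''\oplus A'$, where the summands are spanned by the $u_i$ with $i$ low, middle and high, respectively. By the preceding list, $A$ is the algebra $A_w$, we have $AA''\subseteq A''$, and $A'$ is an ideal with $A'A'=A'A''=0$. Let $\lambda(x)$ be $\varpi^{-1}$ times the coefficient of $u_{n-1}$ in $x$. Modulo $\ok$, the value $\lambda(u_iu_j)$ is $\varpi^{-1}$ if $i+j=n-1$, and $0$ otherwise. Thus the pairing is non-degenerate, $C_0^\perp=\varpi C_0$, and $\lambda$ identifies the $A$-module $A'$ with $\widehat A$.

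Let $C\subseteq C_0$ be the preimage of $A_1\oplus\pi^eA''\oplus\mathfrak a^\circ$. It is a ring, since $(\pi^eA'')^2=0$ and $\mathfrak a^\circ$ is an $A_1$-module. Its dual $C^\perp$ is the preimage of $\mathfrak a\oplus\pi^eA''\oplus A_1^\circ$. So $C^\perp\subseteq C$, and
$$C/C^\perp=(A_1/\mathfrak a)\oplus(\mathfrak a^\circ/A_1^\circ)=B\ltimes\widehat B,$$
with $\lambda$ as required. Finally, $\ell(C_0/C)=\ell(C^\perp/\varpi C_0)$ by duality, and $\ell(C_0/\varpi C_0)=2en$. It follows that $\ell(C_0/C)=en-\ell(B)$.
\end{proof}

For later use, note that if $\widetilde W\subseteq A_1$ is the preimage of $W\subseteq B$, then for this realization the order in Proposition \ref{fact} is given by
\begin{equation}\label{explicit}
R_W/\varpi C_0=(\ok1+\mathfrak a)\oplus\pi^eA''\oplus\widetilde W^\circ.
\end{equation}

\begin{lemma}\label{bouquet}
For $0\leq j<J$, let $T_j=\Lambda_{e_j}[z]/(z^{\nu_j})$, where $0\leq e_j\leq e$ and $1\leq\nu_j\leq5$. Let
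$$Q\subseteq\prod_jT_j[a,\epsilon]/(a^3,\epsilon^2)$$
be the ring of tuples whose constant terms are the reductions of a single element of $\ok$. If $n\geq420J$, then $Q$ is a quotient of $A_w$, for a function $w$ that depends only on $n$ and $J$, and satisfies $w(i)\leq7J^2i$.
\end{lemma}

\begin{proof}
Take variables $z_j$, $a_j$, $\epsilon_j$, of degrees $1+30j$, $5+30j$, $15+30j$ respectively, and give each of the three the cost $7J^2+j^2$. Degree and cost are extended additively to monomials. Let $w(i)$ be the least cost of a monomial of degree $i$. This function is subadditive, and $z_0^i$ shows that $w(i)\leq7J^2i$. Call a monomial basic if it has the form $z_j^\alpha a_j^\beta\epsilon_j^\gamma$ with $\alpha<5$, $\beta<3$ and $\gamma<2$. It then has $t=\alpha+\beta+\gamma\leq7$ factors, and its degree is at most $29+210(J-1)<m$.

We claim that a basic monomial is the unique cheapest monomial of its degree. Consider any monomial of the same degree, having $\alpha'$, $\beta'$, $\gamma'$ factors of the three kinds. Then
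$$\alpha'+5\beta'+15\gamma'\equiv\alpha+5\beta+15\gamma\pmod{30}.$$
So $(\alpha,\beta,\gamma)$ is obtained from $(\alpha',\beta',\gamma')$ by repeatedly adding $(-5,1,0)$, $(0,-3,1)$ or $(0,0,-2)$, and each step lowers the sum of the coordinates. If the triples differ, the second monomial therefore has at least $t+1$ factors, and it costs at least $7J^2(t+1)>t(7J^2+j^2)$. If they agree, the subscripts $j_1,\dots,j_t$ of its factors have sum $tj$. Then $\sum_lj_l^2\geq tj^2$, with equality only if all subscripts equal $j$. The claim follows.

Let $Q'$ be the polynomial ring over $\Lambda_{2e}$ in these variables, modulo the ideal spanned by the non-basic monomials. Send $u_i$ to the basic monomial of degree $i$ if there is one, and to $0$ otherwise. If $u_iu_l$ has a non-zero image, then $w(i)+w(l)=w(i+l)$, and by the claim this image is the product of cheapest monomials of degrees $i$ and $l$. These are basic, since they divide a basic monomial. Conversely, if the images of $u_i$ and $u_l$ have a non-zero product, the claim gives $w(i)+w(l)=w(i+l)$. Hence we have a surjective homomorphism $A_w\to Q'$. Sending $z_j,a_j,\epsilon_j$ to the elements $z,a,\epsilon$ of the $j$-th factor maps $Q'$ onto $Q$.
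\end{proof}

\section{Cross ratio as a source of equations}

Let $T=\Lambda_d[z]/(z^\nu)$ with $\nu\geq3$. We call the elements $z/(1-xz)$, for $x\in\Lambda_d$, the \emph{M\"obius elements} of $T$. When $\nu=4$, the element $z+xz^2+x'z^3$ is M\"obius if and only if $x'=x^2$. This is the equation expressing that a map has Schwarzian derivative zero at the origin, or preserves the cross ratio of four infinitely near points. All our equations come from this one.

\begin{lemma}\label{mobius}
Let $U=\Lambda_d+\Lambda_dz\subseteq T$.
\begin{enumerate}
\item If $U=YY'$ and $1\in Y$, then $Y=\Lambda_d+\Lambda_db$, where $b$ is M\"obius or zero.
\item Let $b$ be M\"obius or zero, and put $P=\{p\in U\mid bp\in U\}$. Then $U=P\oplus bP$, and $\ell(bP)$ is $d$ or $0$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d>0$. In (1), $Y'$ lies in $U$ and contains a unit, which we can take to be $1-xz$. Since $U=\Lambda_d(1-xz)\oplus\Lambda_dz$ and $(1-xz)Y\subseteq U$, there are ideals $\mathfrak i,\mathfrak j\subseteq\Lambda_d$ with
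$$Y=\Lambda_d+\mathfrak i\,\frac z{1-xz},\qquad Y'=\Lambda_d(1-xz)+\mathfrak jz.$$
The equality $YY'=U$ gives $\mathfrak i\mathfrak j=0$, by looking at the coefficient of $z^2$, and then $\mathfrak i+\mathfrak j=\Lambda_d$. As $\Lambda_d$ is local, $\mathfrak i$ is $\Lambda_d$ or $0$. In (2), if $b=z/(1-xz)$, then $P=\Lambda_d(1-xz)$ and $bP=\Lambda_dz$. If $b=0$, then $P=U$.
\end{proof}

By a \emph{standard system} we mean a system of $s$ equations in $r$ unknowns, with integer coefficients, of the form
\begin{equation}\label{system}
\Big(\sum_{i=1}^r\alpha_{li}x_i\Big)^2=\sum_{i=1}^r\alpha_{li}x_i^2+\sum_{i=1}^r\beta_{li}x_i+\gamma_l,\qquad l=1,\dots,s.
\end{equation}
Fix such a system and an integer $e\geq1$. Write $\Lambda=\Lambda_e$, and let $Z\subseteq\Lambda^r$ be the set of solutions. Fix also integer \emph{weights} $d_1,\dots,d_r$ with $0\leq d_i\leq e$. We assume that either all weights vanish, or $Z\subseteq\{0,1\}^r$. Put
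$$\mu=3(r+1)+s,\qquad D=\sum_id_i,\qquad d(x)=\sum_{x_i=1}d_i\quad(x\in Z).$$

Let $B_0$ be the set of tuples $b=(b_0,b_1,\dots,b_r,b_1',\dots,b_r')$, with $b_i\in\Lambda[z]/(z^5)$ and $b_i'\in\Lambda_{d_i}[z]/(z^3)$, such that
$$b_i\equiv b_0,\qquad b_i'\equiv b_0(0)+\xi_i(b)z\pmod{z^2}$$
for $1\leq i\leq r$, where $\xi_i(b)\in\Lambda$ is the coefficient of $z^2$ in $b_i-b_0$. For two such tuples $b$ and $p$ we have
\begin{equation}\label{leibniz}
b_ip_i-b_0p_0\equiv b_0(p_i-p_0)+p_0(b_i-b_0)\pmod{z^4}.
\end{equation}
In particular $\xi_i(bp)=b_0(0)\xi_i(p)+p_0(0)\xi_i(b)$, so $B_0$ is a ring. It is local, because the tuples with $b_0(0)=0$ are nilpotent. To the $l$-th equation we attach the map $B_0\to\Lambda[z]/(z^4)$ given by
\begin{equation}\label{tau}
b\longmapsto b_0(z+\gamma_lz^3)+\sum_{i=1}^r(\alpha_{li}+\beta_{li}z)(b_i-b_0),
\end{equation}
where the first term denotes substitution. That term is a homomorphism congruent to $b_0$ modulo $z^3$, and the second term is divisible by $z^2$. Hence (\ref{leibniz}) shows that (\ref{tau}) is a homomorphism.

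We now have $J=2r+1+s$ homomorphisms $\tau_j:B_0\to T_j$, namely the $2r+1$ coordinate projections and the $s$ maps (\ref{tau}). Let $U_j\subseteq T_j$ be the span of $1$ and $z$. Let $B_1$ be the ring $B_0\oplus\bigoplus_jT_j$, in which $\bigoplus_jT_j$ is an ideal of square zero and $B_0$ acts on $T_j$ through $\tau_j$. Define
\begin{align*}
B&=B_0\oplus aB_1\oplus a^2B_1\ \subseteq\ B_1[a]/(a^3),\\
W_0&=\{b\in B_0\mid\deg b_0\leq1,\textnormal{ and }\deg b_i\leq3\textnormal{ for }1\leq i\leq r\},\\
W&=W_0\oplus a\Big(W_0\oplus\bigoplus_jU_j\Big)\ \subseteq\ B.
\end{align*}
The ring $B$ is local and $1\in W$. Counting coefficients gives $\ell(W_0)=2(r+1)e+D$ and $\sum_j\ell(U_j)=2(r+1+s)e+2D$, so
$$\ell(W)=2\mu e+4D.$$
The map $\big(b,(t_j)_j\big)\mapsto\big(\tau_j(b)+t_j\epsilon\big)_j$ embeds $B_1$ into $\prod_jT_j[\epsilon]/(\epsilon^2)$, and so it embeds $B$ into the ring $Q$ of Lemma \ref{bouquet}. Therefore Proposition \ref{real} applies to $B$ as soon as
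\begin{equation}\label{bound}
n\geq420(2r+1+s).
\end{equation}

Call $b\in B_0$ \emph{special} if $b_0=z$ and every $\tau_j(b)$ is M\"obius or zero. For such an element put $V(b)=\Lambda\oplus\Lambda b$ and $P(b)=\{p\in W\mid bp\in W\}$.

\begin{lemma}\label{special}
The map $\xi=(\xi_1,\dots,\xi_r)$ sends the set of special elements onto $Z$, and it is bijective if all weights vanish. If $b$ is special and $x=\xi(b)$, then
$$W=P(b)\oplus bP(b),\qquad\ell\big(bP(b)\big)=\mu e+d(x).$$
\end{lemma}

\begin{proof}
Assume $b_0=z$ and put $x=\xi(b)$. Each $b_i$ has linear coefficient $1$, so it is M\"obius or zero if and only if $b_i=z/(1-x_iz)$. When this holds for all $i$, the image of $b$ under (\ref{tau}) is
$$z+\Big(\sum_i\alpha_{li}x_i\Big)z^2+\Big(\sum_i\alpha_{li}x_i^2+\sum_i\beta_{li}x_i+\gamma_l\Big)z^3,$$
which is M\"obius exactly when $x$ satisfies the $l$-th equation. Thus $\xi(b)\in Z$ if $b$ is special. Conversely, given $x\in Z$, the tuple with $b_0=z$, $b_i=z/(1-x_iz)$ and $b_i'=x_iz$ is special, since $x_i\in\{0,1\}$ whenever $d_i>0$. If all weights vanish, it is the only special element over $x$.

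Let $b$ be special, and put $P_0=\{p\in W_0\mid bp\in W_0\}$. An element $p\in W_0$ lies in $P_0$ if and only if $p_0$ is a constant $y_0$, and the polynomials $p_i=y_0+y_iz^2+y_i'z^3$ satisfy
\begin{equation}\label{pzero}
y_i'+x_iy_i+x_i^3y_0=0,
\end{equation}
the left side being the coefficient of $z^4$ in $b_ip_i$. So $y_0,\dots,y_r$ and the coefficients of $z^2$ in the $p_i'$ are free parameters, and $\ell(P_0)=(r+1)e+D$.

Suppose that both $p$ and $bp$ lie in $P_0$. Then $y_0=0$, so $b_ip_i=y_iz^3$, and (\ref{pzero}) for $bp$ gives $y_i=0$. On the other hand, if $p\in P_0$ has $y_0=\dots=y_r=0$, then every $p_i$ is zero and every $p_i'$ is a multiple of $z^2$, whence $bp=0$. This shows that $P_0\cap bP_0=0$ and that $\ell(bP_0)=(r+1)e$. By comparing lengths, $W_0=P_0\oplus bP_0$.

Multiplication by $b$ preserves the summands $B_0$, $aB_0$ and $aT_j$ of $B$. Applying the above to both copies of $W_0$, and Lemma \ref{mobius}(2) to each $U_j$, we obtain $W=P(b)\oplus bP(b)$. If $d_i>0$, then $b_i'$ is M\"obius when $x_i=1$ and zero when $x_i=0$. Hence $bP(b)$ has length $2(r+1)e+(r+1+s)e+d(x)$.
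\end{proof}

\begin{proposition}\label{main}
Up to equivalence and interchange of the factors, the factorizations of $W$ are $(\Lambda,W)$ and the pairs $\big(V(b),P(b)\big)$ with $b$ special. Their defects are, respectively,
$$\delta=(2\mu-1)e+4D\qquad\textnormal{and}\qquad\delta-(\mu+1)e-d\big(\xi(b)\big).$$
Different special elements give inequivalent factorizations. Furthermore, $(W:W)=\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{special}, these pairs are factorizations with the stated defects. Let $(V,V')$ be an arbitrary factorization.

We first reduce to the case $V\subseteq B_0$. Reduction of the coefficients modulo the maximal ideal of $B_1$ is a homomorphism $B\to\KK[a]/(a^3)$, which maps $W$ onto $\KK+\KK a$. After interchanging the factors if needed, the image of $V'$ has dimension at least $2$. Since $V$ contains a unit, we can assume $1\in V$. Then $V'\subseteq W$, so $V'$ contains elements $p+qa$ and $p'+q'a$, with coefficients in $B_1$, that reduce to $1$ and $a$. If $y+y'a+y''a^2\in V$, its products with these two elements lie in $W$, and so have no term in $a^2$. This means that
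$$y'q+y''p=y'q'+y''p'=0.$$
The determinant $pq'-p'q$ is a unit of $B_1$, whence $y'=y''=0$. Thus $V\subseteq B_0$.

Now the projection of $B$ onto $aT_j$ commutes with multiplication by $V$. Applying it to $VV'=W$, we see that $\tau_j(V)$ is a factor of $U_j$ containing $1$. Write $V=\Lambda\oplus V_+$, where $V_+$ consists of the elements with zero constant term. By Lemma \ref{mobius}(1), each $\tau_j(V_+)$ is spanned by one element that is M\"obius or zero. In particular, an element of $\tau_j(V_+)$ is determined by its linear coefficient.

Let $b\in V_+$ be such that $b_0$ has linear coefficient $0$. The same is then true of each $b_i$, so $b_0=\dots=b_r=0$. It follows that $\xi_i(b)=0$, whence $b_i'=0$ for all $i$, and $b=0$. Therefore $V_+$ is isomorphic to its image under $b\mapsto b_0$. If it is zero, then $(V,V')=(\Lambda,W)$. Otherwise $V=\Lambda\oplus\Lambda b$, where $b_0=z/(1-x_0z)$ for some $x_0\in\Lambda$. In that case
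$$(1+x_0b)^{-1}V=\Lambda\oplus\Lambda\,\frac b{1+x_0b},\qquad\frac{b_0}{1+x_0b_0}=z.$$
Passing to this equivalent factorization, whose first factor still lies in $B_0$ and contains $1$, we may assume $b_0=z$.

Each $\tau_j(b)$ is now its linear coefficient times a M\"obius element. This coefficient is $1$, except for the coordinates $b_i'$. The computation at the start of the proof of Lemma \ref{special} therefore gives $\xi(b)\in Z$. So the linear coefficient of $b_i'$ is $0$ or $1$, and $b$ is special. Finally, $V'\subseteq P(b)$ and $V'+bV'=P(b)\oplus bP(b)$, which forces $V'=P(b)$.

Assume $uV(b)=V(\tilde b)$, with $b$ and $\tilde b$ special and $u\in B^*$. Then $u=y+y'\tilde b$ with $y,y'\in\Lambda$. The coordinate $(ub)_0=yz+y'z^2$ must be linear, so $u$ is a scalar and $b=\tilde b$. For the last statement, note that $\big((W:W),W\big)$ is a factorization. By the classification, a second factor of length $\ell(W)$ occurs only with a first factor of length $e$. Hence $(W:W)=\Lambda$.
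\end{proof}

\section{Computing selectivity sets and embedding numbers}

In this section $k$ has odd residue characteristic. The following conditions can each be imposed by one equation of the form (\ref{system}).
\begin{itemize}
\item[(a)] Any affine linear equation with integer coefficients, by taking all $\alpha_{li}=0$.
\item[(b)] Any equation $x_ix_j=y$, where $y$ is an affine linear form with integer coefficients. Indeed, if the form being squared is $x_i+x_j$, the quadratic terms reduce to $2x_ix_j$. This includes the case $i=j$.
\item[(c)] The condition $\sum_i\alpha_ix_i\in\{0,1\}$, provided that the unknowns are already known to be $0$ or $1$. Indeed, with $\beta_{li}=\gamma_l=0$, the equation says that this sum is an idempotent of the local ring $\Lambda$.
\end{itemize}
The next result is the local form of Theorem \ref{t1}.

\begin{proposition}\label{local}
Let $E$ be an \'etale $k$-algebra of degree $n\geq10^7$. A non-empty set $S\subseteq\ZZ$ equals $S(R)$, for some order $R$ in $E$, if and only if $S=-S=S+f$.
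\end{proposition}

\begin{proof}
Necessity was proved in \S2 and Lemma \ref{sym}. For the converse put $S'=S-c$, with $c$ as in \S4. Since $2c\in f\ZZ$ by Lemma \ref{sym}, we have $S'=-S'=S'+f$. By Propositions \ref{fact} and \ref{real}, it suffices to find a standard system satisfying (\ref{bound}), an exponent $e$, and weights, for which $\Delta(W)+n\ZZ=S'$.

Let $h=[\sqrt{n/2}]+1$. Take $r=2h+1$ unknowns, which we call $p_0,\dots,p_{h-1}$, $q_0,\dots,q_{h-1}$ and $y$. Impose the following conditions:
\begin{enumerate}
\item $y=0$, and $p_i^2=p_i$, $q_i^2=q_i$ for $0\leq i<h$.
\item $p_0+\dots+p_i$ and $q_0+\dots+q_i$ lie in $\{0,1\}$ for $1\leq i<h$, while $\sum_ip_i=\sum_iq_i=1$.
\item For $0\leq i<h$, the sum of $p_i$ and all the $q_j$ with $hi+j\notin S'$ lies in $\{0,1\}$.
\end{enumerate}
This is a standard system with $s=5h+1$ equations. Since $2$ is neither $0$ nor $1$ in $\Lambda$, the first two conditions say that exactly one $p_i$ and exactly one $q_j$ equal $1$, the remaining unknowns being $0$. The third says that $hi+j\in S'$ for this pair. Thus, for any $e$, the solutions correspond to the elements $hi+j$ of $S'\cap[0,h^2)$. Inequality (\ref{bound}) holds because
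$$420(2r+1+s)=420(9h+4)\leq2673\sqrt n+5460\leq n.$$

Choose $t\in S'$, and then $e\geq n$ such that $(2\mu-1)e\equiv t\pmod4$. Give $p_i$ and $q_j$ weights in $[0,n)$ that are congruent modulo $n$ to
$$t-(\mu+1)e-hi\qquad\textnormal{and}\qquad-j,$$
respectively. Choose the weight of $y$ in $[0,n)$ so that the total weight $D$ is congruent to $\frac14\big(t-(2\mu-1)e\big)$ modulo $n$. In Proposition \ref{main} we now have $\delta\equiv t\pmod n$, and the factorizations attached to the pair $(i,j)$ have defect congruent to $hi+j$. Interchanging the factors changes the sign of the defect. Hence $\Delta(W)+n\ZZ\subseteq S'$. As $h^2>n/2$, every element of $S'$ is congruent modulo $n$, up to sign, to an element of $S'\cap[0,h^2)$, and equality follows.
\end{proof}

\paragraph{\textbf{Proof of Theorem \ref{t1}}}
Statement (1) follows from Proposition \ref{global} and Lemma \ref{sym}. For (2), let $S_i$ be contained in the group generated by $\sigma_i$. Choose distinct odd primes $\wp_i$, splitting $\alge$, with $\sigma_{\wp_i}=\sigma_i$. The set $\{j\in\ZZ\mid\sigma_i^j\in S_i\}$ is non-empty and symmetric. It is stable under translation by $f(L_{\wp_i})$, since the order of $\sigma_i$ divides this number. By Proposition \ref{local}, it equals $S(R_i)$ for an order $R_i\subseteq L_{\wp_i}$. If $\Ha$ is the order with these completions that is maximal elsewhere, Proposition \ref{global} gives $\Phi(\Ha)=S_1\cdots S_t$.
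\qed

\medskip
\paragraph{\textbf{Proof of Theorem \ref{t2}}}
We use two local orders in an arbitrary \'etale algebra $E=k[\theta]$ of degree $n$. For the first, put $y=\pi^2\theta$, $u=\pi^{-1}y^{n-1}$ and $R=\ok[y]+\ok u$. As $n\geq3$, both $yu$ and $u^2$ lie in $\pi\ok[y]$. So $R$ is an order with $\iota(R)\equiv c-1\pmod n$, and
$$R/\pi R\cong\KK[y,u]/(y^{n-1},yu,u^2).$$
This is a local ring with a two-dimensional socle, so $R$ has Cohen-Macaulay type $2$. By \cite[Main Theorem 3]{Mar}, every proper lattice of a local order of type $2$ is isomorphic to the order or to its trace dual. By the proof of Lemma \ref{sym}, and since $2c\in f\ZZ$, we obtain
$$S(R)=c+\{-1,1\}+f\ZZ.$$

For the second order assume $n\geq4$. Then $\KK[z]/(z^2)$ is a quotient of $A_w$ for $w=0$, so it has a realization $C$ with $\iota(C)\equiv c-2\pmod n$ and $\bar C\cong\KK[z,\epsilon]/(z^2,\epsilon^2)$. Apply Lemma \ref{reduce} to $R=\ok+C^\perp$. The subspaces $\KK$, $\KK+\KK(z+\epsilon)$ and $R^\perp/C^\perp$ have dimensions $1$, $2$ and $3$. Each contains $1$ and satisfies $(Y:Y)=\KK$. For the second subspace this holds because $(z+\epsilon)^2=2z\epsilon\neq0$. The whole of $\bar C$ does not satisfy this condition. Hence
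$$S(R)=c+\{-1,0,1\}+f\ZZ.$$

By \S2, any product of sets of the form $\{\sigma^{-1},\sigma\}$, and of the form $\{\sigma^{-1},1,\sigma\}$ when $n\geq4$, has a translate equal to some $\Phi(\Ha)$. Suppose $\sigma\in G$ has order at least $3$. If this order is not $4$, the first set is not a coset. If it is $4$, then $n\geq4$ and the second set is not a coset. On the other hand, if $G$ has exponent at most $2$, every $S_i$ in Theorem \ref{t1}(1) is a coset, and so is their product. This proves (1).

For (2), write $G=\ZZ/g\ZZ$ additively. We show by induction on $g$ that some sum of sets of the two kinds has exactly $r$ elements. If $g$ is odd, add $r-1$ copies of $\{-1,1\}$. This covers $n=3$, so we may assume $n\geq4$. If $r$ is odd, add $(r-1)/2$ copies of $\{-1,0,1\}$. If both are even, take a sum having $r/2$ elements modulo $g/2$, lift its terms to sets of the same kind modulo $g$, and add $\{-g/2,0,g/2\}$.
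\qed

\medskip
\paragraph{\textbf{Proof of Theorem \ref{t3}}}
Introducing a new unknown for each multiplication in the equations of $X$, we can define $X$ by equations of types (a) and (b). So there is a standard system whose solutions in any field $\KK$ of odd characteristic correspond to the points of $X(\KK)$. Take $e=1$, all weights equal to $0$, and any $n$ satisfying (\ref{bound}). Let $R=R_W$.

By Proposition \ref{main} and Lemma \ref{special}, the dimensions of the two factors of a factorization are $(1,2\mu)$, $(2\mu,1)$, $(2,\mu)$ or $(\mu,2)$. These four pairs are distinct, since $\mu\geq3$. There is one equivalence class for each of the first two pairs, and there are $|X(\KK)|$ classes for each of the last two. In all cases $\dim(V\otimes V')=2\mu=\dim W$, so the product map is bijective. Proposition \ref{fact} gives $\emb(R)=2+2|X(\KK)|$.

It remains to see that $R$ has generators as in the statement. We use (\ref{explicit}). The basis elements $u_i=\pi^{2(w(i)+Mi)}\theta^i$ have non-negative exponents that are independent of $k$ and $\theta$. By the proof of Lemma \ref{bouquet}, the kernel $\mathfrak a$ of $A_w\to Q$ is spanned by $\pi A_w$ and a fixed subset of the $u_i$. Inside $Q$, the subspace $W$ is defined by a fixed list of linear equations with integer coefficients, because the coordinate projections of $B_0$ are among the $\tau_j$, and the remaining $\tau_j$ are given by (\ref{tau}). Thus $\widetilde W$ consists of the elements $\sum_{i<m}y_iu_i$ satisfying a fixed list of congruences $\sum_ic_{li}y_i\equiv0\pmod\pi$, with $c_{li}\in\ZZ$. By duality, $\widetilde W^\circ$ is spanned by the elements $\pi\sum_ic_{li}u_{n-1-i}$. So $\varpi C_0$ and the three summands in (\ref{explicit}) are spanned by fixed integer polynomials in $\pi$ and $\theta$.
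\qed

\medskip
\paragraph{\textbf{Proof of Corollary \ref{c1}}}
A graph is $3$-colourable if and only if the equations $(x_i-x_j)^2=1$, one for each edge, have a solution in $\mathbb F_3$. Write them as a standard system, with one new unknown for each edge, and repeat an equation if needed to make $\mu$ even. Let $n$ be the least power of $2$ satisfying (\ref{bound}), let $\theta$ be a primitive $2n$-th root of unity, and put $L=K(\theta)$. This field has degree $n$ over $K$, and it contains the Hilbert class field $K(\sqrt{-1})$. So $G$ has order $2$. If $\wp$ is a prime over $3$, then $K_\wp=\QQ_3$ and $\sigma_\wp\neq1$.

Let $\Ha$ be the order that equals the order $R$ of the preceding proof at $\wp$, with $\pi=3$, and agrees with $\oo_K[\theta]$ at all other primes. The exponents in (\ref{explicit}) are bounded by a polynomial in $n$, and $w$ is computed by recursion on the degree. Hence a basis of $\Ha$ can be found in polynomial time. By Lemma \ref{sym}, each prime other than $\wp$ contributes a single element to the product $\Phi(\Ha)$. At $\wp$ the defects are the odd numbers $\pm(2\mu-1)$, together with the even numbers $\pm(\mu-2)$ if the system has a solution. Therefore $\Phi(\Ha)=G$ if and only if the graph is $3$-colourable.
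\qed

\end{document}
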